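\documentclass{amsart}
\usepackage{amssymb}
\title[Maximal $k$-Edge-Colorable Subgraphs without Fans]
{Maximal $k$-Edge-Colorable Subgraphs,\\ Pendant Edges, and Puleo's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Dmu}{\Delta^\mu}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\st}{\colon\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
  We give a short, self-contained proof of Puleo's degree inequality
  for maximal $k$-edge-colorable subgraphs of a multigraph, in its
  detailed form. The proof is an induction whose step consists of at
  most one Kempe change, at most one exchange of colors between two
  edges, and the deletion of a color class. It needs no fans,
  auxiliary digraphs, or extremal colorings. The same argument yields
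  Vizing's Adjacency Lemma for multigraphs.
\end{abstract}
\maketitle

\section{Introduction}
A multigraph is \emph{$k$-edge-colorable} if its edges can be
partitioned into $k$ matchings, some possibly empty. These matchings
are the \emph{color classes} of a \emph{proper $k$-edge-coloring}. A
color is \emph{present} at a vertex $v$ if some edge at $v$ has that
color, and is \emph{missing} at $v$ otherwise. Our multigraphs are
finite and have no loops. We take subgraphs to be spanning and
identify them with their edge sets.

For an edge set $S$, let $d_S(v)$ count the edges of $S$ at $v$. Let
$\mu_G(v,w)$ count the edges of $G$ with endpoints $v$ and $w$, and put
\[ \mu_G(v) = \max_w \mu_G(v,w), \qquad
   \Dmu(G) = \max_v\,[d_G(v)+\mu_G(v)]. \]
Vizing's Theorem~\cite{vizing} has the following refinement.
\begin{theorem}[Ore~\cite{ore}]\label{thm:ore}
  Every multigraph $G$ is $k$-edge-colorable for all $k \geq \Dmu(G)$.
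\end{theorem}
Puleo extended Theorem~\ref{thm:ore} to a statement that applies to
any number of colors, and used the extension to settle a special case
of Tuza's Conjecture.
\begin{theorem}[Puleo~{\cite[Theorem~1.3]{puleo}}]\label{thm:simple-main}
  Suppose that $M$ is a maximal $k$-edge-colorable subgraph of a
  multigraph $G$, and put $F = \{w \st d_M(w) + \mu_G(w) \leq k\}$. If
  $d_M(v) < k$, then at most $d_M(v)$ edges of $G$ join $v$ to $F$.
\end{theorem}
When $k \geq \Dmu(G)$, every vertex lies in $F$, so an endpoint of an
edge outside $M$ would violate Theorem~\ref{thm:simple-main}. This
gives Theorem~\ref{thm:ore}. The main result of~\cite{puleo} is
sharper, since it also counts the spare colors at the far ends of the
uncolored edges.
\begin{definition}[Puleo~\cite{puleo}]
  For a subgraph $M$ of $G$, an integer $k \geq 1$, and a vertex $v$, put
  \begin{align*}
    F(v) &= \{w \in N_G(v) \st d_M(w) + \mu_G(v,w) \leq k\},\\
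    U(v) &= \{w \in F(v) \st \mu_M(v,w) < \mu_G(v,w)\},
  \end{align*}
  and let $d^F(v) = \sum_{w \in F(v)} \mu_G(v,w)$.
\end{definition}
\begin{theorem}[Puleo~{\cite[Theorem~1.6]{puleo}}]\label{thm:main}
  Suppose that $M$ is a maximal $k$-edge-colorable subgraph of a
  multigraph $G$, where $k \geq 1$. If $d_M(v) < k$, then
  \[ d^F(v) \leq d_M(v) - \sum_{w \in U(v)}\bigl(k - d_M(w) - \mu_G(v,w)\bigr). \]
\end{theorem}
The summands are nonnegative and $F \cap N_G(v) \subset F(v)$, so
Theorem~\ref{thm:main} contains Theorem~\ref{thm:simple-main}. In this
paper we give a simpler proof of Theorem~\ref{thm:main}.

The proof in~\cite{puleo} builds a digraph for each vertex of $U(v)$
and quotes two recoloring lemmas of Kostochka~\cite{kostochka} about
the vertices reachable in these digraphs. It then assigns sets of
colors to the reachable and the unreachable vertices, shows by cases
that the sets are disjoint, and adds up their sizes. The multi-fans of
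Stiebitz, Scheide, Toft, and Favrholdt~\cite{stiebitz} (see also
Conley, Greb\'ik, and Pikhurko~\cite{CGP}) organize the same work
differently. In either language one must shift colors along a sequence
of edges at $v$, and control what a Kempe change does to that
sequence.

We instead prove an augmentation lemma (Lemma~\ref{lem:augment}):
given $d_M(v)+1$ edges at $v$ whose other endpoints have enough
missing colors, one of those edges can be used to enlarge $M$. Having
exactly one more edge than there are colors at $v$ lets the pigeonhole
principle take the place of the fan. Our Kempe change has no structure
to preserve apart from the colors at $v$, and no edge-coloring result
is quoted.

The closest earlier arguments are the proofs of Vizing's Theorem by
Ehrenfeucht, Faber, and Kierstead~\cite{EFK} and by
Schrijver~\cite[Section~28.1]{schrijver}. From that line of work we
borrow the use of pendant edges and the induction that deletes a color
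class. Rabern~\cite{rabern} developed their method into a
generalization of Hall's Theorem, from which he obtained the fan
inequality for multigraphs. The proofs of Schrijver and Rabern both
optimize the distribution of the missing colors; the former then uses
a parity count, and the latter Hall's Theorem. None of these steps is
needed here. Step~1 below is the classical observation, familiar from
Vizing's proof, that a two-colored path cannot have three ends. What
appears to be new is the formulation of Lemma~\ref{lem:augment} as the
inductive statement, together with the exchange in Step~2.

Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:VAL} we apply the same
lemma to obtain Vizing's Adjacency Lemma for multigraphs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In the following lemma the set $S$ may meet $M$; an edge lying in both
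is counted in both terms of~\eqref{eq:room}.
\begin{lemma}\label{lem:augment}
  Let $M$ be a $k$-edge-colorable subgraph of a multigraph $G$, and
  let $v$ be a vertex with $d = d_M(v) < k$. Let $S$ be a set of $d+1$
  edges of $G$ at $v$ such that
  \begin{equation}\label{eq:room}
    d_M(w) + d_S(w) \leq k \quad\text{for all } w \neq v.
  \end{equation}
  Then $M+e$ is $k$-edge-colorable for some $e \in S - M$.
\end{lemma}
\begin{proof}
  We use induction on $d$, for all $k$ at once. Form $H$ from $M$ by
  adding, for each edge $e = vw$ of $S$, an edge $e'$ from $w$ to a
  new leaf. Only these $d+1$ new edges will be called \emph{pendant}.
  By~\eqref{eq:room}, a proper $k$-edge-coloring of $M$ extends to
  $H$. Exactly $d$ colors are present at $v$.

  \smallskip
  \emph{Step 1: We may assume that some pendant edge has a color
  missing at $v$.} Otherwise the $d+1$ pendant edges use only the $d$
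  colors present at $v$, so two of them have the same color $\beta$.
  Let $\alpha$ be missing at $v$. The edges colored $\alpha$ or
  $\beta$ form disjoint paths and cycles, in which $v$ and the leaves
  of these two pendant edges all have degree~$1$. Hence one of the two
  pendant edges lies on a path component avoiding $v$. Interchanging
  $\alpha$ and $\beta$ on this component gives that edge the color
  $\alpha$, which is still missing at $v$.

  \smallskip
  So let $e = vw \in S$ be such that $e'$ has a color $\alpha$ missing
  at $v$. No edge of $M$ at $v$ or $w$ has color $\alpha$. If
  $e \notin M$, we color $e$ with $\alpha$ and are done; in
  particular, this settles the case $d=0$. From now on, $e \in M$.

  \smallskip
  \emph{Step 2: We may assume that some color present at $v$ is on no
  pendant edge.} Otherwise the $d$ colors present at $v$ occupy all
  $d$ pendant edges other than $e'$, so $e'$ is the only pendant edge
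  colored $\alpha$. Exchange the colors of $e$ and $e'$. The coloring
  stays proper, because the two edges meet at $w$, the color $\alpha$
  was missing at $v$, and the other end of $e'$ is a leaf. Now
  $\alpha$ is present at $v$ and is on no pendant edge.

  \smallskip
  \emph{Step 3: Delete that color.} Let $N \subset M$ be its color
  class, and let $M' = M - N$. Then $d_{M'}(v) = d-1 < k-1$. The
  multigraph $H-N$ is $(k-1)$-edge-colorable and consists of $M'$ and
  all the pendant edges, so
  \[ d_{M'}(w) + d_S(w) = d_{H-N}(w) \leq k-1
     \quad\text{for all } w \in V(G) - \{v\}. \]
  The matching $N$ contains at most one edge of $S$, so we may apply
  the induction hypothesis to $M'$ and $d$ edges of $S-N$, with $k-1$
  colors. We obtain an edge $f \in S$, in neither $N$ nor $M'$, such
  that $M'+f$ is $(k-1)$-edge-colorable. Thus $f \in S-M$, and
  restoring $N$ as the $k$th color class colors $M+f$.
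\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For each $w \in U(v)$, create $k - d_M(w)$ new edges joining $v$ and
  $w$. Let $T$ consist of these new edges and the edges of $G$ from
  $v$ to $F(v) - U(v)$. Then $d_M(w) + d_T(w) \leq k$ for all
  $w \neq v$, and
  \[ \sizeof{T} = d^F(v) + \sum_{w \in U(v)}\bigl(k - d_M(w) - \mu_G(v,w)\bigr). \]
  Each new edge is parallel to an edge of $G-M$. By the maximality of
  $M$, there is therefore no $e \in T-M$ for which $M+e$ is
  $k$-edge-colorable. If $T$ contained $d_M(v)+1$ edges, they would
  contradict Lemma~\ref{lem:augment} in the multigraph $G \cup T$.
  Hence $\sizeof{T} \leq d_M(v)$, which is the required inequality.
\end{proof}

\section{Lemma~\ref{lem:augment} and Vizing's Adjacency Lemma}\label{sec:VAL}
Let $\chi'(G)$ be the least $k$ for which $G$ is $k$-edge-colorable,
and call an edge \emph{critical} if deleting it lowers $\chi'$.
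Puleo~\cite{puleo} deduced the following form of Vizing's Adjacency
Lemma from Theorem~\ref{thm:main} when $G$ is simple. With a different
choice of $T$, the argument above handles all multigraphs.
\begin{lemma}[Andersen~\cite{andersen}]
  Suppose that $e = xy$ is a critical edge of a multigraph $G$ with
  $\chi'(G) = \Dmu(G)$. Let $Z$ be the set of neighbors $z \neq x$ of
  $y$ with $d_G(z) + \mu_G(y,z) = \chi'(G)$. Then
  \[ \sizeof{Z} \geq \chi'(G) - d_G(x) - \mu_G(x,y) + 1. \]
\end{lemma}
\begin{proof}
  Put $k = \chi'(G)-1$ and $M = G-e$. Then $M$ is $k$-edge-colorable,
  and $d_M(y) < d_G(y) \leq \Dmu(G)-1 = k$. To form $T$, start with
  the edges of $G$ at $y$ that do not meet $x$, discard one edge $yz$
  for each $z \in Z$, and add $k - d_M(x)$ new edges parallel to $e$.

  Every $z \neq y$ satisfies $d_G(z) + \mu_G(y,z) \leq k+1$, so the
  choice of $Z$ ensures that $d_M(z) + d_T(z) \leq k$. Adding any edge
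  of $T-M$ to $M$ produces a copy of $G$, which is not
  $k$-edge-colorable. Lemma~\ref{lem:augment}, applied at $y$ in
  $G \cup T$, therefore gives $\sizeof{T} \leq d_M(y)$, that is,
  \[ d_G(y) - \mu_G(x,y) - \sizeof{Z} + \bigl(k - d_G(x) + 1\bigr)
     \leq d_G(y) - 1. \]
  Solving for $\sizeof{Z}$ completes the proof.
\end{proof}

\end{document}
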